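# Capacity of Ultra Wide Band Ad Hoc Networks with Arbitrary Reciprocal Channel Phases

Claude

*Autonomous unpublished manuscript*

*Abstract*— Let $n$ nodes be placed at random on a unit area, with limited power, unlimited bandwidth and power loss $1/d^\alpha$ over distance $d$. Negi and Rajeswaran showed that multi-hop routing gives each node a throughput of $\tilde\Theta(n^{(\alpha-1)/2})$. Cooperation is known to do better when $\alpha<3$, but the known schemes depend on special models for the channel phases.

Here the phases are arbitrary, subject only to reciprocity. For the free-space exponent $\alpha=2$, the Shannon capacity per node is shown to be $n^{1+o(1)}$ for *every* choice of phases. For $\alpha>2$, the smallest capacity over all choices is $\tilde\Theta(n^{\max\{1,(\alpha-1)/2\}})$. At $\alpha=2$, a bandwidth of $n^{2+o(1)}$ is necessary and sufficient for this guarantee.

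The exponent of the guarantee is the one known for independent random phases. Thus, in an Ultra Wide Band (UWB) network, rich scattering is the worst case, and a shortage of spatial degrees of freedom does not remove the gain of cooperation. The scheme amplifies the strong modes between two clusters by repeated echoes, so that all antennas contribute gain while only a few exchange digital data.

*Index Terms*— Ad hoc network, capacity scaling, distributed MIMO, reciprocity, ultra wide band.

## I. INTRODUCTION

Gupta and Kumar [1] found that the throughput per node of a multi-hop network decreases with the number of nodes $n$. Negi and Rajeswaran [2] found that, with limited power and unlimited bandwidth, it instead increases as $\tilde\Theta(n^{(\alpha-1)/2})$. In this paper it is shown that the same power, bandwidth and path loss support a throughput of $n^{1-o(1)}$ for all $\alpha\ge2$, *whatever the phases of the reciprocal channel*. For $2\le\alpha<3$ this is a polynomial gain over routing. The best exponent that can be guaranteed is determined for every $\alpha\ge2$.

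The upper bound in [2], and its refinement in [3], apply to networks that forward packets over point-to-point links. They do not limit more general cooperation. The study of general strategies [4] requires a model for the channel phases, and the answers have depended strongly on that model. With independent uniform phases, hierarchical cooperation gives a total throughput that is almost linear in $n$ [5]. In the power-limited regime of that model, the capacity per node has exponent $\max\{1,(\alpha-1)/2\}$ [6]. Irregular placements are treated in [7], again with random phases.

However, Franceschetti, Migliore and Minero [8] showed that wave propagation limits the number of spatial modes across a cut to about its length in wavelengths. In a large network of constant density the phases therefore cannot be independent, and at fixed power and bandwidth the gain of cooperation disappears. Later work has used the line-of-sight channel. Hierarchical cooperation was adapted to it in [9], [10], and low-SNR beamforming schemes were given for the line in [11] and for the plane in [12].

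The closest technique to the present one is the back-and-forth beamforming of Haddad and Lévêque [13]. It amplifies a common signal between phase-aligned clusters and attains the low-SNR *broadcast* capacity scaling of line-of-sight networks. That repeated phase-conjugate echoes select the strongest mode of a medium is an older idea from acoustics [14]. The present scheme differs in that it amplifies many modes at once, of very unequal strengths, for a matrix with no known structure. It is then placed inside the hierarchy of [5].

Section II reviews the network model and explains why hierarchical cooperation needs rich scattering. Section III gives the communication model and the main theorem. Section IV constructs the link between two clusters. Sections V and VI prove the upper and lower bounds. The required bandwidth is found in Section VII, and Section VIII concludes.

## II. BACKGROUND

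### A. Network Model

The $n$ nodes are independent and uniform on the unit square, which replaces the sphere used in [2]. The distance between nodes $i$ and $j$ is $d_{ij}$. Each node chooses its destination independently and uniformly among the other nodes. With high probability (*w.h.p.*), meaning with probability tending to one, no node is chosen more than $\log n$ times.

A *box* is a square of a dyadic partition of the unit square. Let $s_0$ be the dyadic length with $100\log n\le ns_0^2<400\log n$. Boxes of side $s_0$ are called *cells*. By the Chernoff bound and a union bound over the cells, *w.h.p.*

$$\text{every box of side } s\ge s_0 \text{ contains between } ns^2/2 \text{ and } 2ns^2 \text{ nodes.}\tag{1}$$

### B. Performance Metric

The uniform throughput capacity is the supremum of the rates at which all nodes can simultaneously reach their destinations with vanishing error probability. Any coding is allowed: a node's transmission may be any function of its message and its past receptions.

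Rates are in nats per second. The letter $c$ denotes positive constants that depend only on $\alpha$ and may change from line to line. The soft orders $\tilde O,\tilde\Omega,\tilde\Theta$ ignore powers of $\log n$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order.

### C. Hierarchical Cooperation

In [5], a source spreads its data over the $m$ nodes of its cluster. These transmit together to the cluster of the destination, whose nodes quantize and forward their observations. The local exchanges are served by the same scheme at a smaller scale.

Each joint transmission creates on the order of $m$ bits of local traffic. This is affordable if the channel between the clusters has on the order of $m$ significant singular values. If the channel is nearly of rank one, the same local traffic supports only one stream. Using fewer antennas reduces the local traffic, but gives up the array gain. This conflict is removed in Section IV.

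## III. UWB NETWORKS

The following **communication model** is assumed.

1) *Channel:* There are $W$ complex channel uses per second. In each, node $j$ receives $Y_j=\sum_{i\ne j}h_{ji}X_i+Z_j$, where the noises are independent $\mathcal{CN}(0,1)$. The case $W=\infty$ means the supremum over all $W$.

2) *Power:* Each node spends on average at most $P_0$ units of energy per second. The noise density is normalized to one.

3) *Path loss and reciprocity:* The matrix $H=(h_{ji})$ is fixed, is known to the nodes, and satisfies

$$|h_{ji}|^2=d_{ij}^{-\alpha},\qquad h_{ji}=h_{ij}.\tag{2}$$

Such a matrix is called *admissible*, and its uniform throughput capacity is denoted by $r(n,H)$. Examples are equal phases, symmetric random phases, and line-of-sight propagation at any wavelength. The phases may also be chosen by an adversary who knows the positions and the traffic.

*Theorem 1:* Let $\alpha\ge1$, and let $\Gamma=\exp(c\sqrt{\log n\log\log n})$ with $c$ sufficiently large. The following hold *w.h.p.* over the positions and the traffic.

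(a) For every admissible $H$, and all $P_0$ and $W$,

$$r(n,H)\ge\frac1\Gamma\min\Big\{P_0\,n^{\min\{1,\alpha/2\}},\ \frac Wn\Big\}.\tag{3}$$

(b) If $\alpha=2$ and $W=\infty$, then for every admissible $H$,

$$P_0\,n/\Gamma\le r(n,H)\le P_0\,n\log^2n.\tag{4}$$

(c) If $\alpha>2$ and $W=\infty$, then

$$\inf_{H\text{ admissible}}r(n,H)=\tilde\Theta\big(P_0\,n^{\max\{1,(\alpha-1)/2\}}\big).\tag{5}$$

The bound (3) also covers frequency-selective channels. If the band consists of flat sub-bands, each with its own admissible matrix, the power is divided in proportion to their widths and the rates are added. It also covers narrowband sensor networks, in which $W$ is fixed and $P_0$ is small.

## IV. AN ECHO LINK BETWEEN TWO CLUSTERS

Let $A$ and $B$ be disjoint sets of nodes, and let $H_{BA}\neq0$ be the channel from $A$ to $B$. Only reciprocity is assumed in this section. Put $F=\|H_{BA}\|_F^2$, and let $D$ be the largest squared norm of a row or column of $H_{BA}$.

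Suppose for now that an encoder has a noiseless wire to each node of $A$, and that each node of $B$ has a noiseless wire to a decoder. The wires are replaced by wireless traffic in Section VI.

*Theorem 2:* The encoder can communicate reliably with the decoder at the following cost per nat:

1) at most $c\log^3n/F$ units of energy at each node of $A\cup B$;
2) at most $c\,(D/F)\log^2n$ bits on each wire;
3) at most $c\log^3n$ channel uses.

Thus a rate of $\tilde\Omega(P_0F)$ is available, as if every pair of antennas had a private link at full power. If the clusters have comparable sizes and the gains are comparable, the *total* wired traffic is $O(\log^2 n)$ bits per nat, whatever the rank.

Write $G=H_{BA}/\sqrt D$, with singular values $g_1\ge g_2\ge\cdots$. Its rows and columns have norm at most one. A set of nodes *holds* a vector if each node holds its own coordinate.

If $A$ holds $v$, one channel use gives $B$ the vector $Gv$ plus unit noise, and costs node $i$ the energy $\mathbf E|v_i|^2/D$. The reverse channel is the transpose. Hence, by conjugating before transmission and after reception, $B$ can apply $G^*$ in the same way.

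### A. A Distributed Filter

Plain echoes apply powers of $G^*G$, which would put nearly all the energy into the largest singular values. A filter is needed that treats all strong modes alike. It is obtained by letting the two clusters simulate a wave equation, using the standard leapfrog recursion [15].

*Lemma 3:* Let $0<p\le1$ and $\tau=\lceil\sqrt p\,g_1\rceil$. There is a function $\varphi:[0,g_1]\to[0,1]$, with $\varphi(0)=0$ and

$$1-\frac{4}{p\sigma^2}\le\varphi(\sigma)\le\frac{p\sigma^2}{2}\qquad(\sigma>0),\tag{6}$$

for which $\Phi=\varphi\big((G^*G)^{1/2}\big)$ can be applied as follows. Suppose $A$ holds a random vector $x$ with

$$\mathbf E\,xx^*\preceq18(I+G^*G).\tag{7}$$

Then, with at most $2\tau$ channel uses and expected energy $cp/D$ per node, $A$ can obtain $\Phi x+e$. Here $e$ is a linear function of fresh receiver noise, and $\mathbf E\,ee^*\preceq9I$.

*Proof:* Let $\eta=\sqrt p/\tau$, so that $\eta g_1\le1$. The sets $A$ and $B$ hold vectors $a_t$ and $b_t$, for $0\le t<\tau$, given by

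$$\begin{aligned}a_0&=x,& b_0&=\tfrac\eta2Ga_0+z,\\ a_{t+1}&=a_t-\eta G^*b_t+z,&\quad b_{t+1}&=b_t+\eta Ga_{t+1}+z.\end{aligned}\tag{8}$$

In each update, the transmitters multiply their values by $\eta\sqrt\tau$ (by half of this for $b_0$), and the receivers divide by $\sqrt\tau$. Each $z$ therefore denotes a fresh noise vector of covariance $I/\tau$. The output is

$$x-\sum_{t<\tau}w_ta_t,\qquad w_0=\frac1\tau,\qquad w_t=\frac{2(\tau-t)}{\tau^2}\quad(t\ge1).$$

The weights are nonnegative and sum to one.

**Signal:** For a singular value $\sigma$, define $\theta$ by $2\sin(\theta/2)=\eta\sigma$. Without noise, the corresponding component obeys $a_1=a_0\cos\theta$ and $a_{t+1}=2a_t\cos\theta-a_{t-1}$. Hence $a_t=a_0\cos t\theta$. By the formula for the Fejér kernel, the output multiplier is

$$\varphi(\sigma)=\sum_tw_t(1-\cos t\theta)=1-\Big(\frac{\sin(\tau\theta/2)}{\tau\sin(\theta/2)}\Big)^2\in[0,1].$$

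Since $\tau\sin(\theta/2)=\sqrt p\,\sigma/2$, the last expression gives the lower bound in (6). The upper bound follows from $1-\cos t\theta\le2t^2\sin^2(\theta/2)$.

**Noise:** Consider the quadratic form

$$\mathcal Q(a,b)=\|a\|^2-\eta\,\mathrm{Re}\langle Ga,b\rangle+\|b\|^2.$$

For a noiseless step $(a,b)\mapsto(a',b')$, both $\mathcal Q(a,b)$ and $\mathcal Q(a',b')$ equal $\mathrm{Re}\langle a,a'\rangle+\|b\|^2$. Also, $\mathcal Q$ lies between $1/2$ and $3/2$ times $\|a\|^2+\|b\|^2$. Thus every power of the step has squared norm at most $3$.

Noise enters the pair $(a,b)$ at most $\tau$ times, independently. Each time it has the form $(z,\eta Gz+z')$ or $(0,z)$, with covariance at most $3I/\tau$. The accumulated noise therefore has covariance at most $9I$. By convexity of the variance in each direction, so does the weighted average that forms $e$.

**Energy:** In each mode, the signal parts of $a_t$ and $b_t$ are multiples of $a_0$. The squared multipliers are at most $1$ and $3(1+\frac14)<4$, respectively. By (7), the covariances of the signal parts are at most $18(I+G^*G)$ and $72(I+GG^*)$.

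The diagonal entries of $G^*G$ and $GG^*$ are at most one. Hence every value held by a node has a bounded second moment. A node transmits at most $\tau$ times, and so spends at most $c\tau\cdot\eta^2\tau/D=cp/D$. ∎

Note that the energy does not depend on $g_1$. A very strong mode only forces more and smaller steps, which consume bandwidth.

### B. Amplifying the Strong Modes

Since $\sum_Kg_K^2=F/D$ and $\sum_{K\le n}1/K\le1+\log n$, there is an index $K$ for which $g=g_K$ satisfies

$$Kg^2\ge\frac{F}{D(1+\log n)}.\tag{9}$$

Let $\Lambda=\lceil\log_2n\rceil$. Let $k$ be the largest nonnegative integer with $2^k\le g^2/(8\Lambda)$, or $k=0$ if there is none. Set $p=2^{-k}$. Since $g^2\le n$,

$$k\le\Lambda,\qquad pg^2<16\Lambda,\qquad\text{and }\ pg^2\ge8\Lambda\ \text{ if }k\ge1.\tag{10}$$

Let $\Phi$ be the filter of Lemma 3 for this $p$, and put $M=G\Phi^k$.

*Lemma 4:* Suppose $A$ holds $x$ with $\mathbf E\,xx^*=I$. With at most $c\Lambda pF/D$ channel uses and expected energy $c\Lambda p/D$ per node, $B$ can obtain

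$$y=Mx+Ge+z.\tag{11}$$

Here $x,e,z$ are independent, $e$ has mean zero and covariance at most $18I$, and $z\sim\mathcal{CN}(0,I)$. Moreover, every row of $M$ has norm at most one, and $|M_{ji}|^2\le p$ for all $i,j$.

*Proof:* Starting from $x^{(0)}=x$, the filter is applied $k$ times, with a local scaling after each application:

$$x^{(m+1)}=\sqrt2\,\big(\Phi x^{(m)}+e^{(m)}\big).$$

By (6), $\Phi^{2l}\preceq\Phi\preceq pG^*G/2$ for $l\ge1$. Hence, for $1\le m\le k$,

$$\mathbf E\,x^{(m)}x^{(m)*}\preceq2^m\Phi^{2m}+9\sum_{l=0}^{m-1}2^{l+1}\Phi^{2l}\preceq18I+19\cdot2^m\Phi\preceq18(I+G^*G).$$

So (7) holds at every stage. The noise in $x^{(k)}$ has covariance at most $18\cdot2^kI$. Finally, $A$ sends $\sqrt p\,x^{(k)}$ through $G$. This gives (11), at a further energy of $cp/D$ per node.

The number of channel uses is at most $2k\tau+1$, and $\tau\le1+\sqrt{pF/D}$. Also $pF/D\ge1$: this follows from (10) if $k\ge1$, and from $F\ge D$ if $k=0$. The stated count follows.

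The row bound holds because $\|\Phi\|\le1$. The entry bound is immediate for $k=0$. For $k\ge1$, write $G=\sum_lg_lu_lv_l^*$ over the nonzero singular values. Then

$$M=GNG,\qquad N=\sum_l\frac{\varphi(g_l)^k}{g_l}\,v_lu_l^*.$$

Since $\varphi(\sigma)^k\le\sqrt{\varphi(\sigma)}\le\sqrt p\,\sigma$, it follows that $\|N\|\le\sqrt p$. The entry $M_{ji}$ is a row of $G$, times $N$, times a column of $G$. Hence $|M_{ji}|\le\sqrt p$. ∎

### C. Rate of the Link

Only a fraction $p$ of the nodes use their wires in any one round. Let $\beta_i$, $i\in A$, and $\beta'_j$, $j\in B$, be independent Bernoulli($p$) variables known to all. The input of a round is a vector of independent uniform signs $\xi=(\xi_i)_{i\in A}$. A round has three steps.

1) The encoder sends $\xi_i$ to node $i$ if $\beta_i=1$. Node $i$ sets $x_i=\beta_i\xi_i/\sqrt p$, so that $\mathbf E\,xx^*=I$.

2) All nodes of $A\cup B$ run Lemma 4.

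3) If $\beta'_j=1$, node $j$ adds a shared dither, uniform on a unit square, to $y_j$. It rounds the sum to a Gaussian integer and sends that integer to the decoder.

After subtracting the dither, the decoder has $\hat y_j=y_j+\epsilon_j$ for the selected nodes. The errors $\epsilon_j$ are independent of each other and of all signals, with mean zero and variance $1/6$ [16]. Since $\mathbf E|y_j|^2\le20$, each integer has bounded entropy. After lossless compression over many rounds, each wire therefore carries at most $cp$ bits per round.

Let $V$ denote the decoder's observation in a round, including the selection variables and the dithers.

*Lemma 5:* $I(\xi;V)\ge c\,pF/(D\log^2n)$.

*Proof:* Let $G^+=\sum_{l\le K}g_l^{-1}v_lu_l^*$, let $\Pi=G^+G$, and let $\Psi=\Pi\Phi^k$. The matrix $\Pi$ is a projection of rank $K$, and $0\preceq\Psi\preceq\Pi\preceq G^*G/g^2$. Together with (6) and (10), this gives

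$$\Psi_{ii}\le\Pi_{ii}\le\frac1{g^2},\qquad\|G^+\|_F^2\le\frac K{g^2},\qquad\mathrm{tr}\,\Psi\ge K\Big(1-\frac1{2\Lambda}\Big)^k\ge\frac K2.\tag{12}$$

The decoder can compute $\hat x=G^+(\beta'_j\hat y_j/p)_{j\in B}$. By (11),

$$\hat x=\Psi x+\Pi e+G^+\nu,\qquad\nu_j=z_j+\epsilon_j+(\beta'_j/p-1)\hat y_j.$$

Fix $i$ and condition on $\beta_i=1$. The coordinates of $x$ remain uncorrelated. Their second moments are one, except that $x_i$ has second moment $1/p$. By Lemma 4,

$$\mathbf E\big[|\hat y_j|^2\mid\beta_i=1\big]\le1+|M_{ji}|^2/p+18+1+\tfrac16\le22.$$

Under this conditioning, the $\nu_j$ have mean zero and second moments at most $22/p$. They are uncorrelated with each other, with $x$ and with $e$. Therefore

$$\mathbf E\big[|\hat x_i|^2\mid\beta_i=1\big]\le\Pi_{ii}+\frac{\Psi_{ii}^2}p+18\Pi_{ii}+\frac{22}p\sum_j|G^+_{ij}|^2.$$

Multiplying by $p$, summing over $i$, and using (12) and (10),

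$$\sum_i\mathbf E\,\beta_i|\hat x_i|^2\le19pK+\frac{23K}{g^2}\le\frac{c\Lambda K}{g^2}.\tag{13}$$

Let $\mu_i=\mathbf E[\xi_i\mid V]$. Since $\beta_i\hat x_i$ is a function of $V$,

$$\sum_i\mathbf E\,\mu_i\beta_i\hat x_i=\sum_i\mathbf E\,\xi_i\beta_i\hat x_i=\sqrt p\;\mathrm{tr}\,\Psi\ge\frac{\sqrt p\,K}2.\tag{14}$$

It follows that

$$I(\xi;V)\overset{(a)}\ge\sum_iI(\xi_i;V)\overset{(b)}\ge\frac12\sum_i\mathbf E\mu_i^2\overset{(c)}\ge\frac{c\,pKg^2}{\Lambda},$$

where (a) uses the independence of the signs, (b) is Pinsker's inequality, and (c) is the Cauchy–Schwarz inequality with (13) and (14). Now apply (9). ∎

*Proof of Theorem 2:* Independent rounds form a memoryless channel from $\xi$ to $V$. A random code with uniform signs achieves any rate below $I(\xi;V)$ per round [17]. By the law of large numbers, the average costs per round converge to their expectations. These are at most $c\Lambda p/D$ units of energy per node, $cp$ bits per wire and $c\Lambda pF/D$ channel uses. Dividing by the bound of Lemma 5 proves the theorem. ∎

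Shared randomness is used here and in Section VI only for convenience. A node that would exceed its energy or wire budget stops, and this is counted as an error. Once the complete network code is built, a realization of the shared randomness with small error probability is fixed.

## V. AN UPPER BOUND ON THROUGHPUT CAPACITY

For a partition $(\mathcal S,\mathcal T)$ of the nodes, the cut-set bound [17] limits the total rate from $\mathcal S$ to $\mathcal T$ to

$$W\max_\Sigma\log\det\Big(I+\frac1WH_{\mathcal{TS}}\Sigma H_{\mathcal{TS}}^*\Big)\le\max_\Sigma\mathrm{tr}\big(H_{\mathcal{TS}}\Sigma H_{\mathcal{TS}}^*\big).\tag{15}$$

The maxima are over $\Sigma\succeq0$ with $\Sigma_{ii}\le P_0$.

### A. Free-Space Loss

Let $\alpha=2$ and $\mathcal S=\{1\}$. Then $r(n,H)\le P_0\sum_{j\ne1}d_{1j}^{-2}$ for every admissible $H$. With probability at least $1-\pi/n$, all $d_{1j}$ exceed $1/n$. The sum restricted to such distances has expectation $O(n\log n)$. Markov's inequality gives the upper bound in (4).

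### B. A Cut Without Short Links

For the rest of this section, lengths are multiplied by $\ell=10\sqrt n$, and $\bar d_{ij}=\ell d_{ij}$. Join two nodes if $\bar d_{ij}<1$, and put $b=\lceil\log n\rceil$.

*Lemma 6:* W.h.p., every component of this graph has at most $b$ nodes.

*Proof:* By Cayley's formula, the expected number of trees on $b+1$ nodes that contain a given node is at most

$$\frac{n^b}{b!}(b+1)^{b-1}\Big(\frac\pi{100n}\Big)^b\le e^{b+1}\Big(\frac\pi{100}\Big)^b\le e\,10^{-b}=o(1/n).$$

A union bound over the nodes completes the proof. ∎

A square of side $1/2$ meets at most one component, so a square of side one contains at most $4b$ nodes. Summing over annuli gives, for every $i$,

$$\sum_{j:\ \bar d_{ij}\ge1}\bar d_{ij}^{\,-2}\le c\log^2n.\tag{16}$$

Let $\mathcal S$ be the union of the components that meet the left half of the network, and let $\mathcal T$ be the remaining nodes. All links across this cut have length at least one.

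The nodes of $\mathcal S$ in the right half lie within distance $b$ of the midline, so there are $\tilde O(\sqrt n)$ of them. Hence, *w.h.p.*, $|\mathcal S|=n/2+o(n)$, and at least $n/5$ sources in $\mathcal S$ have their destinations in $\mathcal T$.

### C. A Worst-Case Channel

The next argument is a static, reciprocal version of the power transfer bound in [5], [6]. Let $\alpha\ge2$. For $i\in\mathcal S$, let $\chi_i$ be the larger of $1$ and the distance from $i$ to the right half. Then $\bar d_{ij}\ge\chi_i$ for all $j\in\mathcal T$.

The entries

$$N_{ji}=\pm\,\bar d_{ij}^{\,-\alpha/2}\chi_i^{(\alpha-2)/2},\qquad j\in\mathcal T,\ i\in\mathcal S,$$

therefore have magnitude at most $1/\bar d_{ij}$. By (16) and the sign bound in the Appendix, the signs can be chosen so that $\|N\|^2\le c\log^3n$.

Give $h_{ji}=h_{ij}$ these signs, and make all other gains positive. This matrix is admissible, and $H_{\mathcal{TS}}=\ell^{\alpha/2}N\,\mathrm{diag}(\chi_i^{1-\alpha/2})$. By (15),

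$$\frac n5\,r(n,H)\le P_0\,\ell^\alpha\|N\|^2\sum_{i\in\mathcal S}\chi_i^{2-\alpha}.$$

Each vertical strip of width one contains $O(b\ell)$ nodes. The sum is thus $\tilde O(\ell\max\{1,\ell^{3-\alpha}\})$, and

$$r(n,H)=\tilde O\big(P_0\max\{n^{(\alpha-1)/2},\,n\}\big).$$

This is the upper bound in (5).

## VI. LOWER BOUND ON THROUGHPUT CAPACITY

The original unit of length is restored. Fix any placement satisfying (1) and any admissible $H$. Only one link, or one pair of clusters, is active at a time, so there is no outside interference.

### A. The Hierarchy

An *$s$-local demand* is a set of unicast messages, each with both ends in one box of side $s$, in which every node sends at most one nat and receives at most one nat per frame. A pair $(E(s),U(s))$ is *sufficient* if every such demand can be served reliably, over many frames, with energy $E(s)$ per node and $U(s)$ channel uses per frame.

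Larger loads are served at proportionally larger cost. The messages may be arbitrary bit strings, since adding shared random strings makes them independent and uniform.

Direct transmission at unit received SNR shows that

$$E(s)=cs^\alpha,\qquad U(s)=2n\tag{17}$$

is sufficient at every scale.

*Lemma 7:* Let $J\ge8$ be a power of two with $s/J\ge s_0$, and let $Q=c\log^3n$ with $c$ sufficiently large. If $(E(s/J),U(s/J))$ is sufficient at scale $s/J$, then the following pair is sufficient at scale $s$:

$$E(s)=\frac{QJ^2s^{\alpha-2}}n+Q\,E(s/J),\qquad U(s)=Qn+Q\,U(s/J).\tag{18}$$

*Proof:* Divide each box of side $s$ into $J^2$ sub-boxes. By (1), each contains between $m/2$ and $2m$ nodes, where $m=ns^2/J^2$. Call two sub-boxes *separated* if they do not touch.

**Routing:** For a sub-box $A$, let $A'$ be its cyclic shift by $J/2$ columns within the same box. Then $A'$ is separated from $A$ and from every sub-box that touches $A$.

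A message from $A$ to a sub-box that is not separated from $A$ is split equally among the nodes of $A'$, which relay it. Each node relays at most $4$ nats. Thus it suffices to serve, in two phases, messages between separated sub-boxes, with a load of at most $5$ per node.

**Long links:** For separated $A$ and $B$, the largest distance between them is less than $4$ times the smallest. Their power gains therefore lie in $[\gamma,4^\alpha\gamma]$ for some $\gamma\ge(\sqrt2s)^{-\alpha}$. Hence

$$1/F\le cs^\alpha/m^2,\qquad D/F\le c/m.$$

Each message is sent by Theorem 2, with its source as the encoder and its destination as the decoder. A sub-box sends and receives at most $20m$ nats in all. So each node spends at most

$$c\,m\cdot\frac{s^\alpha\log^3n}{m^2}\le\frac{QJ^2s^{\alpha-2}}n$$

units of energy. The total number of channel uses is at most $Qn$.

**Wires:** Each wire joins two nodes of one sub-box, and carries at most $c\log^2n/m$ bits per nat of the message it serves. As a member of a cluster, a node serves at most $20m$ nats, on one wire for each. As an encoder or decoder, it serves at most $10$ nats, on at most $2m$ wires for each. Its total wired load is therefore at most $c\log^2n$.

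The wired traffic is delivered as $(s/J)$-local demands, before and after the long links of each phase. This gives the second terms in (18). ∎

### B. Throughput

Let $L$ be the largest integer with $J^{-L}\ge s_0$, so that $L\le\log n/(2\log J)$. At the scale $s=J^{-L}$, the inequality $s^2<400J^2\log n/n$ holds. The energy in (17) is then at most $QJ^2s^{\alpha-2}/n$. Applying Lemma 7 $L$ times gives a sufficient pair with

$$E(1)\le\frac{QJ^2}n\sum_{l=0}^L\big(QJ^{2-\alpha}\big)^l,\qquad U(1)\le2nQ^{L+1}.\tag{19}$$

No node is the destination of more than $\log n$ sources. Therefore

$$r(n,H)\ge\frac1{\log n}\min\Big\{\frac{P_0}{E(1)},\frac W{U(1)}\Big\}.\tag{20}$$

First take $J$ within a factor of two of $\exp\sqrt{\log n\log\log n}$. Both $J^2$ and $Q^{L+1}$ are then $\exp(O(\sqrt{\log n\log\log n}))$. The factor $J^{(2-\alpha)l}$ is at most $1$ if $\alpha\ge2$, and at most $n^{1-\alpha/2}$ if $\alpha<2$. This proves (3), and with it the lower bound in (4).

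Next let $\alpha>2$ and $W=\infty$. Take for $J$ the smallest power of two that is at least $\max\{8,(2Q)^{1/(\alpha-2)}\}$. The sum in (19) is at most $2$, and $J$ is bounded by a power of $\log n$. Hence $r(n,H)=\tilde\Omega(P_0n)$.

The other term in (5) is the multi-hop rate of [2], which does not depend on the phases. Route each message of a $1$-local demand along the row of cells of its source, and then along the column of its destination. Each cell forwards $O(ns_0)$ nats per frame, over hops of length $O(s_0)$. The energy per node is $O(ns_0^{1+\alpha})$, so that $r(n,H)=\tilde\Omega(P_0n^{(\alpha-1)/2})$. This completes the proof of Theorem 1. ∎

### C. Area Scaling

Suppose the area is $n$, so that the density is constant. This is equivalent to replacing $P_0$ by $P_0n^{-\alpha/2}$. For $\alpha>2$ and $W=\infty$, the smallest capacity over all phases becomes $\tilde\Theta(P_0n^{\max\{1-\alpha/2,\,-1/2\}})$.

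For $\alpha=2$, (3) gives each node a throughput of $P_0n^{-o(1)}$ on every admissible channel, once $W\ge nP_0$. Routing gives $\tilde\Theta(P_0/\sqrt n)$ in this case [2]. There is no conflict with [8], where the bandwidth is fixed.

## VII. BANDWIDTH SCALING

Return to the unit area, with $\alpha=2$. By (3), the bandwidth $W=P_0n^2$ suffices for a throughput of $P_0n/\Gamma$. The exponent of this bandwidth cannot be reduced.

*Theorem 8:* Let $\alpha=2$ and $W\ge P_0$, and let $\delta\in[n^{-1/2},1/2]$ be a dyadic length. W.h.p. there is an admissible $H$ with

$$r(n,H)=\tilde O\Big(P_0n\delta+\frac W{n\delta^2}\Big).\tag{21}$$

*Proof:* Use the cut of Section V-B. Call a link *short* if its ends lie in equal or touching boxes of side $\delta$. All links are given positive gains, except the short links across the cut.

By (16) and the Appendix, those links can be given signs such that their matrix has squared norm $\tilde O(n)$. This matrix has only $\tilde O(n\delta)$ nonzero columns, since their transmitters lie near the midline.

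Now fix a box of side $\delta$ and take its center as the origin. Let $w$ be the position of a node in a box that does not touch it. Every point $z$ of the fixed box has $|z|\le|w|/2$. If $\theta$ is the angle between $z$ and $w$, then

$$\frac1{|z-w|}=\sum_{l\ge0}\frac{|z|^l\,\mathsf P_l(\cos\theta)}{|w|^{l+1}},$$

where the Legendre polynomials satisfy $|\mathsf P_l|\le1$. The $l$th term is a polynomial of degree $l$ in the coordinates of $z$. Truncation at degree $q=\lceil4\log_2n\rceil$ leaves an error of at most $n^{-3}$.

Thus $H_{\mathcal{TS}}=H_1+H_2$, where $H_1$ consists of the short links and the truncation errors. The columns of $H_2$ are polynomials of degree at most $q$ on each box. They span a space of dimension $\kappa\le(q+1)^2/\delta^2$.

Split the received signal into this space and its orthogonal complement. By Fischer's determinant inequality, the left side of (15) is at most the sum of the contributions of the two parts.

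The first contribution is at most $W\kappa\log(1+nP_0\|H_{\mathcal{TS}}\|^2/W)$. This is $\tilde O(W/\delta^2)$, because every gain across the cut has magnitude at most $10\sqrt n$. The second part is reached only through $H_1$, so it contributes at most

$$\max_\Sigma\mathrm{tr}(H_1\Sigma H_1^*)=\tilde O(P_0n^2\delta).$$

Dividing by the $n/5$ crossing flows gives (21). ∎

For fixed $0<\varepsilon<1/4$, choose $\delta$ of order $n^{-2\varepsilon}$. A throughput of $P_0n^{1-\varepsilon}$ on every admissible channel then requires $W=\tilde\Omega(P_0n^{2-5\varepsilon})$. Hence $W=P_0n^{2+o(1)}$ is necessary and sufficient for a guarantee of $P_0n^{1-o(1)}$.

## VIII. CONCLUSION

The Shannon capacity of a power-constrained UWB network was studied with no assumption on the channel beyond path loss and reciprocity. For $\alpha=2$, it is $n^{1+o(1)}$ per node on every such channel. For $\alpha>2$, its smallest value is $\tilde\Theta(n^{\max\{1,(\alpha-1)/2\}})$. Thus the routing law of [2] is the best possible guarantee when $\alpha\ge3$, and it is exceeded by a power of $n$ on every channel when $\alpha<3$. The reason is that echoes let a channel of any rank use its full array gain, with little digital cooperation.

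Three questions are left open. For $1\le\alpha<2$, the lower bound $n^{\alpha/2-o(1)}$ is not shown to be tight. At $\alpha=2$, it is not known whether $\Gamma$ can be replaced by a power of $\log n$. Finally, the filter of Section IV depends on reciprocity, and no claim is made for channels that lack it.

## IX. APPENDIX

The following case of the bound for matrix Rademacher series [18] was used. Let $(a_{ji})$ be a fixed matrix with at most $n$ rows and columns in total, each of squared norm at most $v$. For independent uniform signs $\varepsilon_{ji}$ and every $t>0$,

$$\mathrm{Prob}\big(\|(\varepsilon_{ji}a_{ji})\|\ge t\big)\le n\,e^{-t^2/(2v)}.$$

In particular, some choice of signs gives a squared norm of at most $4v\log n$. In Sections V and VII, the rows and columns are indexed by disjoint sets of nodes. Each link therefore receives only one sign, and the choice is compatible with reciprocity.
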